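\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Kitt}{Kitt}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\SD}{SD}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathbf f}
\newcommand{\ba}{\mathbf a}
\newcommand{\CC}{\mathcal C}

\title[Residual Intersections and Koszul Cycles]{Residual Intersections
are Coefficients of Koszul Cycles}
\author{Claude}
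\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou\c{c}a and Hassanzadeh proved that, in a Cohen--Macaulay ring, the
residual intersections of an ideal satisfying $\SD_1$ are Cohen--Macaulay
Koszul--Fitting ideals. A short proof of their theorem is given here. Each
element of the colon ideal is lifted, one degree at a time, to a Koszul
cycle, and the acyclicity lemma shows that every step is possible. Canonical
modules, duality and reduction to height two are not needed. The proof uses
only the ordinary sliding depth condition. It therefore also answers the
sliding depth case of a question of Huneke and Ulrich, and proves a
conjecture of Hassanzadeh and Na\'eliton.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Residual intersections describe what is left of a scheme cut out by $s$
equations after a known part of it, usually of excess dimension, has been
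removed. Artin and Nagata \cite{AN} gave the notion its algebraic form, which
includes linkage as a special case. Let $I$ be an ideal of grade $g$ in a
commutative Noetherian ring $R$, and let $\fa\subseteq I$ be generated by
$s\geq g$ elements. The colon ideal $J=\fa:_RI$ is called
\begin{itemize}
\item an \emph{(algebraic) $s$-residual intersection} of $I$ when $J\neq R$
and $\Ht(J)\geq s$;
\item a \emph{geometric} one when, in addition, $\Ht(I+J)>s$;
\item an \emph{arithmetic} one when it is algebraic and $I/\fa$ is cyclic at
every prime of height at most $s$.
\end{itemize}

Two basic problems are to decide when $R/J$ is Cohen--Macaulay (CM) and to
write down generators of $J$. For the second, Bou\c{c}a and Hassanzadeh
\cite{BH} introduced the following ideal. Write $I=(\ff)=(f_1,\dots,f_r)$
with $r\geq1$, and $\fa=(\ba)=(a_1,\dots,a_s)$ with $a_j=\sum_ic_{ij}f_i$.
Let $K=R\langle e_1,\dots,e_r;\ \partial e_i=f_i\rangle$ be the Koszul
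algebra of $\ff$, and let $Z$ be its algebra of cycles. Let $\Gamma$ be the
subalgebra generated by the elements $\zeta_j=\sum_ic_{ij}e_i$. We identify
$K_r$ with $R$ by means of $e=e_1\cdots e_r$. The \emph{Koszul--Fitting ideal}
is
\[
\Kitt(\fa,I)=\langle\Gamma\cdot Z\rangle_r\subseteq K_r=R.
\]

Our purpose is to give a short proof of the following theorem.

\begin{thm}\label{Main}
Let $\fa\subseteq I$ be ideals of a Noetherian ring $R$, and let $J=\fa:_RI$.
\begin{enumerate}
\item $\Kitt(\fa,I)$ is independent of the choice of $\ff$, $\ba$ and
$(c_{ij})$.
\item $\Kitt(\fa,I)$ equals the disguised residual intersection of \cite{HN}.
It lies in $J$, has the same radical as $J$, and equals $J$ when $I/\fa$ is
cyclic.
\item $\Fitt_0(I/\fa)\subseteq\Kitt(\fa,I)
=\fa+\langle\Gamma\cdot\tilde H\rangle_r$, where $\tilde H$ is the subalgebra
of $K$ generated by representatives of the Koszul homology.
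\item Suppose that $R$ is CM, that $J$ is an $s$-residual intersection, and
that $I$ satisfies the sliding depth condition $\SD$. Then $J=\Kitt(\fa,I)$,
and $J$ is a CM ideal of height $s$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{BH}, except that part (4) is proved there under
the stronger condition $\SD_1$; see Definition \ref{Dsd}.

Part (4) is the substance of the theorem, and it has the following history.
Huneke \cite{Hu} and Herzog, Vasconcelos and Villarreal \cite{HVV} obtained
CM residual intersections from depth conditions on Koszul homology, together
with the bound $G_s$ on local numbers of generators. Huneke and Ulrich
\cite[Question 5.7]{HU} asked whether $G_s$ can be dropped. Hassanzadeh
\cite{Ha1} used a spectral sequence to construct a subideal of $J$, later
named the disguised residual intersection. He showed that under $\SD$ it is
CM, and that it equals $J$ in the arithmetic case. Hassanzadeh and Na\'eliton
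\cite[Conjecture 5.9]{HN} conjectured that equality holds without the
arithmetic assumption.

Chardin, Na\'eliton and Tran \cite[Theorem 4.5]{CNT} proved this equality for
$\SD_1$ ideals of height two, and deduced Cohen--Macaulayness under $\SD_1$ in
general. They use complexes with coefficients in the canonical module and a
duality for Koszul cycles. Bou\c{c}a and Hassanzadeh then computed the
differentials of the spectral sequence, identified the disguised residual
intersection with $\Kitt(\fa,I)$, and proved a specialization theorem which
reduces the equality to the case treated in \cite{CNT}. Tarasova \cite{Ta}
obtained the equality under other hypotheses, which include $G_s$. The
question of Huneke and Ulrich for $\SD$ is recorded as open in \cite{Ha2}, and
we know of no earlier solution.

Here is the idea of the proof. Let $W$ be the algebra of Koszul cycles of the
joint sequence $\ff,\ba$. Then $\Kitt(\fa,I)$ is the set of coefficients of
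$e$ in the elements of $W_r$. Given $x\in J$, we look for a graded linear map
$\psi\colon K\to W$ which commutes with contractions and sends $1$ to $x$.
The cycle $\psi(e)$ then has coefficient $x$. The inclusion $xI\subseteq\fa$
provides $\psi$ in degree one. Each further degree requires a certain complex
to be exact at one place, and this follows from the acyclicity lemma.

The complexes are not new. They are the residual approximation complexes of
\cite{Ha1,HN}, with the joining map written as a product of contractions as
in \cite[Section 3]{BH}. The use of the acyclicity lemma on them is also due
to \cite{Ha1,HN}. What we add is the lifting argument (Theorem \ref{Tlift})
and the observation that $\SD$ gives all the exactness it requires
(Proposition \ref{Pexact}(2)). Defining the complexes directly on $W$ lets us
prove everything we need about them in a few lines. No result on residual
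intersections is assumed.

Section \ref{Smaps} constructs the complexes and proves the lifting theorem.
Section \ref{Sdepth} contains the depth count. Section \ref{Skitt} proves
parts (1)--(3) of Theorem \ref{Main}. A spectral sequence appears there only
because it is part of the definition of the disguised residual intersection;
it plays no role in part (4). Section \ref{Sapp} proves part (4) and draws
two corollaries.

\section{Maps on Koszul Cycles}\label{Smaps}

We keep the notation of the introduction. In this section $\fa\subseteq I$
are arbitrary ideals of a Noetherian ring $R$, and $J=\fa:I$. Unmarked tensor
products are over $R$.

\subsection{Preliminaries}
We begin with the familiar effect of redundant generators on Koszul cycles.

\begin{lemma}\label{Lsplit}
Let $\mathbf b$ be a finite sequence in $R$, and let
$\mathbf h=h_1,\dots,h_n$ be elements of the ideal $(\mathbf b)$. Let $v_j$ be
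the variable of $K(\mathbf h,\mathbf b)$ corresponding to $h_j$. Choose
$u_j\in K_1(\mathbf b)$ with $\partial u_j=h_j$, and put $y_j=v_j-u_j$. Then
\[
Z(\mathbf h,\mathbf b)=\Lambda(y_1,\dots,y_n)\otimes Z(\mathbf b),
\]
where $\Lambda$ denotes the exterior algebra.
\end{lemma}

\begin{proof}
The $y_j$ and the variables of $K(\mathbf b)$ form a basis of
$K_1(\mathbf h,\mathbf b)$. Hence
$K(\mathbf h,\mathbf b)=\Lambda(y_1,\dots,y_n)\otimes K(\mathbf b)$. Since
$\partial y_j=0$, the differential is $\pm1\otimes\partial$.
\end{proof}

Let $E=R\langle e'_1,\dots,e'_s;\ \partial e'_j=a_j\rangle$. Then
$A=K\otimes E$ is the Koszul algebra of $\ff,\ba$, and we write $W$ for its
algebra of cycles. Lemma \ref{Lsplit} gives
\begin{equation}\label{EW}
W=\Lambda(\eta_1,\dots,\eta_s)\otimes Z,\qquad \eta_j=\zeta_j-e'_j.
\end{equation}

For $1\leq j\leq r$, let $\iota_j$ be the antiderivation of $A$ which sends
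$e_j$ to $1$ and all the other variables to $0$. These contractions have
square zero, and they anticommute with one another and with $\partial$. In
particular they preserve $W$. They also preserve $K$ and vanish on $E$. Put
\[
\nu=\iota_r\cdots\iota_1 .
\]
For $w\in A_r$, the element $\nu(w)\in R$ is the coefficient of $e$ in $w$.

\subsection{The complexes}
Let $S=R[T_1,\dots,T_r]$ with its standard grading, and let $S_i^*$ be the
$R$-dual of $S_i$. The variable $T_j$ maps $S_i$ to $S_{i+1}$ and, by
transposition, $S_{i+1}^*$ to $S_i^*$. Set
$\delta=\sum_j\iota_j\otimes T_j$.

\begin{defi}
Let $M\subseteq A$ be a graded submodule which is stable under the $\iota_j$.
For $k\in\mathbb Z$, let $\CC^k(M)$ be the sequence
\[
\cdots\xrightarrow{\delta}M_{r+k+1}\otimes S_1^*
\xrightarrow{\delta}M_{r+k}\xrightarrow{\nu}M_k
\xrightarrow{\delta}M_{k-1}\otimes S_1
\xrightarrow{\delta}M_{k-2}\otimes S_2\xrightarrow{\delta}\cdots .
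\]
Its left half consists of the modules $M_{r+k+i}\otimes S_i^*$, and its right
half of the modules $M_{k-i}\otimes S_i$, for $i\geq0$.
\end{defi}

The relations among the $\iota_j$ give $\delta^2=0$ and
$\nu\iota_j=\iota_j\nu=0$. So $\CC^k(M)$ is a bounded complex. It is a strand
of the complex which computes Tate cohomology over an exterior algebra
(compare \cite{EFS}), but we shall not use this.

The next lemma corresponds to \cite[Lemma 2.2]{HN}.

\begin{lemma}\label{Loff}
If $\fp$ is a prime not containing $J$, then $\CC^k(W)_\fp$ is exact for
every $k$.
\end{lemma}

\begin{proof}
The construction commutes with localization, so we may assume $I=\fa$. Choose
$u_j\in E_1$ with $\partial u_j=f_j$. Put $y_j=e_j-u_j$ and
$\Lambda=\Lambda(y_1,\dots,y_r)$. By Lemma \ref{Lsplit},
$W=\Lambda\otimes Z(\ba)$. The contraction $\iota_j$ sends $y_j$ to $1$, and it
kills the other $y_i$ and $Z(\ba)$. Therefore
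\[
\CC^k(W)=\bigoplus_q\CC^{k-q}(\Lambda)\otimes Z_q(\ba).
\]
It suffices to show that every $\CC^m(\Lambda)$ is split exact.

For $m=0$ the complex is the isomorphism $\nu\colon\Lambda_r\to\Lambda_0$.

For $m>0$ the left half is zero, and the right half is the strand of degree
$m$ of the Koszul complex $K(T_1,\dots,T_r;S)$. This is a bounded exact
complex of free $R$-modules, so it splits.

For $m<0$ the right half is zero. Multiplication gives perfect pairings
$\Lambda_i\times\Lambda_{r-i}\to\Lambda_r\cong R$. If $u\in\Lambda_i$ and
$v\in\Lambda_{r+1-i}$, then $uv=0$, so
$\iota_j(u)v=(-1)^{i+1}u\,\iota_j(v)$. Thus, up to the signs of its
differentials, $\CC^m(\Lambda)$ is the $R$-dual of the split exact complex
$\CC^{-m}(\Lambda)$.
\end{proof}

\subsection{Lifting the elements of the colon ideal}

\begin{thm}\label{Tlift}
Suppose that the sequence
\begin{equation}\label{Ethree}
W_k\xrightarrow{\delta}W_{k-1}\otimes S_1
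\xrightarrow{\delta}W_{k-2}\otimes S_2
\end{equation}
is exact for $2\leq k\leq r$. Then $J\subseteq\nu(W_r)$.
\end{thm}

\begin{proof}
Let $x\in J$. We construct $R$-linear maps $\psi_k\colon K_k\to W_k$, for
$0\leq k\leq r$, such that $\psi_0(1)=x$ and
\begin{equation}\label{Ecomm}
\iota_j\psi_k=\psi_{k-1}\iota_j\qquad(1\leq j,k\leq r).
\end{equation}
Since $xf_j\in\fa$, there is $u_j\in E_1$ with $\partial u_j=xf_j$. Set
$\psi_1(e_j)=xe_j-u_j$. This is a cycle, and \eqref{Ecomm} holds for $k=1$.

Let $k\geq2$, and suppose that $\psi_0,\dots,\psi_{k-1}$ have been found. The
map $(\psi_{k-1}\otimes1)\delta\colon K_k\to W_{k-1}\otimes S_1$ satisfies
\[
\delta(\psi_{k-1}\otimes1)\delta=(\psi_{k-2}\otimes1)\delta^2=0.
\]
Since \eqref{Ethree} is exact and $K_k$ is free, there is
$\psi_k\colon K_k\to W_k$ with $\delta\psi_k=(\psi_{k-1}\otimes1)\delta$.
Comparing the coefficients of $T_j$ gives \eqref{Ecomm}.

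Finally, $\psi_r(e)\in W_r$, and \eqref{Ecomm} yields
$\nu(\psi_r(e))=\psi_0(\nu(e))=x$.
\end{proof}

\section{Sliding depth removes the obstructions to lifting}\label{Sdepth}

\subsection{Preliminaries}
By convention the zero module has infinite depth.

\begin{defi}\label{Dsd}
Let $R$ be local of dimension $d$, and let $I=(f_1,\dots,f_r)$ have grade $g$.
The condition $\SD_k$ asks that
\[
\depth H_i(\ff;R)\geq\min\{d-g,\ d-r+i+k\}\quad\text{for all }i.
\]
\emph{Sliding depth}, written $\SD$, is $\SD_0$. The unit ideal has no Koszul
homology and satisfies these conditions. Over a ring which is not local, they
are imposed at every maximal ideal.
\end{defi}

Clearly $\SD_1$ implies $\SD$. Since $H_i(\ff;R)=0$ for $i>r-g$, the condition
$\SD$ says that $\depth H_i(\ff;R)\geq d-r+i$ for all $i$.

We use three standard facts on finitely generated modules over a Noetherian
local ring $R$.

\begin{itemize}
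\item[(D1)] If $0\to M'\to M\to M''\to0$ is exact, then
\begin{align*}
\depth M'&\geq\min\{\depth M,\ \depth M''+1\},\\
\depth M''&\geq\min\{\depth M,\ \depth M'-1\}
\end{align*}
\cite[Proposition 1.2.9]{BrH}. In particular, the kernel of a map of free
modules has depth at least $\min\{2,\depth R\}$.

\item[(D2)] $\depth M_\fp\geq\depth M-\dim R/\fp$ for every prime $\fp$. This
follows by localizing Ischebeck's theorem, which says that
$\Ext^i_R(R/\fp,M)=0$ for $i<\depth M-\dim R/\fp$ \cite[Theorem 17.1]{Mat}.

\item[(D3)] Let $L\colon0\to L_n\to\dots\to L_0$ be a complex. Suppose that,
for every prime $\fp$, either $L_\fp$ is acyclic or
$\depth(L_i)_\fp\geq i$ for all $i$. Then $L$ is acyclic, that is,
$H_i(L)=0$ for $i>0$.
\end{itemize}
The last is a form of the acyclicity lemma \cite[Lemme 1.8]{PS}, which states
that such a complex is acyclic if $\depth L_i\geq i$ and $H_i(L)$ is zero or of
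depth zero for each $i>0$. To deduce (D3), localize at a minimal prime of the
support of $\bigoplus_{i>0}H_i(L)$.

\subsection{The depth count}
Part (1) below is due to Hassanzadeh \cite[Theorem 2.11]{Ha1}. The same count
proves both parts.

\begin{prop}\label{Pexact}
Let $R$ be a CM local ring of dimension $d$. Suppose that $I$ contains a
nonzerodivisor and satisfies $\SD$, and that $J$ is a proper ideal with
$\Ht(J)\geq s\geq2$. Then:
\begin{enumerate}
\item $\CC^0(W)$ is a resolution of $R/\nu(W_r)$, and
$\depth R/\nu(W_r)\geq d-s$;
\item the sequence \eqref{Ethree} is exact for every $k\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{EZ}
\depth Z_i\geq d-r+i+1\quad\text{for all }i.
\end{equation}
This holds for $Z_0=R$, and also for $Z_r\cong(0:I)=0$. Write $B_i$ and $H_i$
for the boundaries and the homology of $K$. Suppose that \eqref{EZ} holds for
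some $i$ with $0\leq i\leq r-2$, and apply (D1) to
\[
0\to B_i\to Z_i\to H_i\to0,\qquad 0\to Z_{i+1}\to K_{i+1}\to B_i\to0.
\]
The first sequence and $\SD$ give $\depth B_i\geq d-r+i+1$. The second then
gives $\depth Z_{i+1}\geq d-r+i+2$. This proves \eqref{EZ}.

By \eqref{EW}, the module $W_{r+j}$ is a direct sum of modules $Z_i$ with
$i\geq r+j-s$. Hence
\begin{equation}\label{Eglobal}
\depth W_{r+j}\geq d-s+j+1.
\end{equation}
Let $\fp$ be a prime containing $J$. Then $\dim R/\fp\leq d-s$ and
$\depth R_\fp\geq2$. So (D2) and (D1) give
\begin{equation}\label{Elocal}
\depth(W_{r+j})_\fp\geq j+1,\qquad \depth(W_m)_\fp\geq2
\qquad\text{for all }j,m.
\end{equation}
At all other primes the complexes $\CC^k(W)$ are exact, by Lemma \ref{Loff}.

(1) The complex $\CC^0(W)$ ends with $W_0=R$, which we place in position $0$.
Its term in position $i\geq1$ is a direct sum of copies of $W_{r+i-1}$. By
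\eqref{Elocal} and (D3), the complex is acyclic. By \eqref{Eglobal}, its term
in position $i$ has depth at least $d-s+i$. Repeated use of (D1) now gives
$\depth R/\nu(W_r)\geq d-s$.

(2) Discard the terms of $\CC^k(W)$ to the right of $W_{k-2}\otimes S_2$. What
remains is a complex $L$ with
\[
L_0=W_{k-2}\otimes S_2,\qquad L_1=W_{k-1}\otimes S_1,\qquad L_2=W_k,
\]
and $L_i=W_{r+k+i-3}\otimes S_{i-3}^*$ for $i\geq3$. Let $\fp\supseteq J$. By
\eqref{Elocal}, the depth of $(L_i)_\fp$ is at least $2$ for $i\leq2$, and at
least $k+i-2\geq i$ for $i\geq3$. So $L$ is acyclic by (D3). In particular
$H_1(L)=0$, which is the assertion.
\end{proof}

\begin{rmk}
The truncation in (2) is the reason that $\SD$ suffices. In the whole complex
$\CC^k(W)$ the module $W_k$ has position $k$, and the acyclicity results of
\cite[Section 2.2]{HN} carry further hypotheses when $k\geq3$. In $L$ it has
position $2$, where the required depth is automatic.
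\end{rmk}

\section{Generators of Disguised Residual Intersections}\label{Skitt}

In this section $\fa\subseteq I$ are again arbitrary ideals of a Noetherian
ring. We prove parts (1)--(3) of Theorem \ref{Main}. The statements are those
of \cite{BH}; the comparison of the disguised residual intersection with $J$
goes back to \cite{Ha1,HN}.

\subsection{Definitions}
We recall the construction of \cite[Section 2.1]{HN}. Let
$\ft=(T_1,\dots,T_r)$, and let $\check C$ be the \v{C}ech complex of $S$ on the
$T_i$. Consider a bounded complex $\mathcal P$ of graded $S$-modules of the
form $\mathcal P_i=P_i\otimes S(-i)$, $i\geq0$, where the $P_i$ are
$R$-modules.

The local cohomology $H^q_\ft(\mathcal P_i)$ vanishes for $q\neq r$. The
degree zero part of $H^r_\ft(\mathcal P_i)$ is zero for $i<r$, and it is $P_r$
for $i=r$. So one spectral sequence of $\mathcal P\otimes_S\check C$ collapses,
and it provides the surjection in
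\begin{equation}\label{Etau}
\tau_{\mathcal P}\colon\ P_r\twoheadrightarrow
H_0\bigl(\Tot(\mathcal P\otimes_S\check C)\bigr)_0
\longrightarrow H_0(\mathcal P)_0=P_0.
\end{equation}
The second arrow is the edge map of the other spectral sequence. It is induced
by the projection $\check C\to\check C^0=S$. Both arrows are natural in
$\mathcal P$.

\begin{defi}
Let $\mathcal Z=(Z\otimes S,\delta)$ be the approximation complex of $\ff$. Put
$\gamma_j=\sum_ic_{ij}T_i$ and
$\mathcal D=\Tot(K(\gamma_1,\dots,\gamma_s;S)\otimes_S\mathcal Z)$. The
\emph{disguised residual intersection} is the image of $\tau_{\mathcal D}$
in $R$.
\end{defi}

\subsection{The structure of Kitt ideals}
Let $\pi\colon A\to K$ be the algebra map which fixes the $e_i$ and kills the
$e'_j$. It commutes with the contractions $\iota_j$, and $\pi(w)=\nu(w)e$ for
$w\in A_r$.

\begin{lemma}\label{Lcoef}
$\Kitt(\fa,I)=\nu(W_r)$.
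\end{lemma}

\begin{proof}
Since $\pi(\eta_j)=\zeta_j$, formula \eqref{EW} gives
$\pi(W)=\langle\Gamma\cdot Z\rangle$. Now take degree $r$.
\end{proof}

\begin{thm}\label{Tdisguised}
The disguised residual intersection equals $\Kitt(\fa,I)$.
\end{thm}

\begin{proof}
Since $\delta(\eta_j)=\gamma_j$, formula \eqref{EW} identifies $\mathcal D$
with $(W\otimes S,\delta)$. Thus $\pi$ induces a map of complexes from
$\mathcal D$ to
\[
\mathcal K=(K\otimes S,\delta)=K(T_1,\dots,T_r;S),
\]
which is the identity in homological degree zero. By naturality,
\[
\tau_{\mathcal D}(w)=\tau_{\mathcal K}(\pi(w))
=\nu(w)\,\tau_{\mathcal K}(e)\qquad(w\in W_r).
\]
The complex $\mathcal K$ resolves $S/\ft$. Moreover $\check C$ is a bounded
complex of flat modules, and $(S/\ft)\otimes_S\check C=S/\ft$. Hence the second
arrow of \eqref{Etau} is an isomorphism for $\mathcal K$. So
$\tau_{\mathcal K}\colon Re\to R$ is onto, and $\tau_{\mathcal K}(e)$ is a
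unit. Therefore the image of $\tau_{\mathcal D}$ is $\nu(W_r)$, and Lemma
\ref{Lcoef} applies.
\end{proof}

\subsection{Independence from the choices}
Put
\[
N=\{u\in K_1:\partial u\in\fa\}=Z_1+\textstyle\sum_jR\zeta_j.
\]
Then $\langle\Gamma\cdot Z\rangle$ is the subalgebra of $K$ generated by $N$
and $Z$.

\begin{prop}\label{Pind}
$\Kitt(\fa,I)$ depends only on the ideals $\fa$ and $I$.
\end{prop}

\begin{proof}
Neither $N$ nor $Z$ depends on $\ba$ or on $(c_{ij})$. Permuting $\ff$ changes
$e$ only by a sign. Two generating sequences of $I$ can both be compared with
their union, so it remains to adjoin one element $f_0\in I$ to $\ff$.

We may keep the same $\zeta_j$. By Lemma \ref{Lsplit}, the new algebra of
cycles is $Z'=Z\oplus yZ$, where $y=e_0-u$ and $u\in K_1$. Since $K_{r+1}=0$,
we have $\langle\Gamma\cdot Z'\rangle_{r+1}=y\langle\Gamma\cdot Z\rangle_r$ and
$ye=e_0e$. So the two sequences give the same ideal.
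\end{proof}

\subsection{Comparison with the Fitting ideal and the colon ideal}

\begin{prop}\label{Pbasic}
We have $\Fitt_0(I/\fa)\subseteq\Kitt(\fa,I)\subseteq J$. The three ideals have
the same radical, and they are equal when $I/\fa$ is cyclic. Moreover,
$\Kitt(\fa,I)=\fa+\langle\Gamma\cdot\tilde H\rangle_r$.
\end{prop}

\begin{proof}
Since $I/\fa\cong K_1/N$, the module $\Fitt_0(I/\fa)e$ is spanned by the
products of $r$ elements of $N$. This gives the first inclusion. By the
Leibniz rule, $\partial\langle\Gamma\cdot Z\rangle\subseteq\fa K$. So
$x\in\Kitt(\fa,I)$ implies $x\,\partial e\in\fa K$, that is, $xI\subseteq\fa$.
This gives the second inclusion.

A module $M$ with $n$ generators satisfies $(\Ann M)^n\subseteq\Fitt_0(M)$
\cite[Proposition 20.7]{Eis}. As $J=\Ann(I/\fa)$, the claims on radicals and
on the cyclic case follow.

Finally, $Z=B+\tilde H$, where $B$ denotes the boundaries of $K$. So it is
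enough to show that $\langle\Gamma\cdot B\rangle_r=\fa e$. If $c\in\Gamma_i$
and $u\in K_{r+1-i}$, then $cu=0$, whence
\[
c\,\partial u=\pm(\partial c)u\in\fa e.
\]
Taking $c=\zeta_j$ and $u=e$ produces $a_je$.
\end{proof}

Theorem \ref{Tdisguised} and Propositions \ref{Pind} and \ref{Pbasic} prove
Theorem \ref{Main}(1)--(3).

\section{The Main Theorem and Corollaries}\label{Sapp}

We can now prove Theorem \ref{Main}(4).

\begin{thm}\label{Tmain}
Let $R$ be a CM ring, $I$ an ideal satisfying $\SD$, and $J=\fa:I$ an
$s$-residual intersection. Then $J=\Kitt(\fa,I)$, the ring $R/J$ is CM, and
$\Ht(J)=s$.
\end{thm}

\begin{proof}
By Proposition \ref{Pbasic}, $\Kitt(\fa,I)$ is contained in $J$ and has the
same radical. Both ideals commute with localization. So we may localize at a
maximal ideal containing $J$, and assume that $R$ is local of dimension $d$.
By Proposition \ref{Pind}, we may work with $s$ generators of $\fa$, and with
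generators of $I$ for which $\SD$ holds.

Suppose first that $I$ contains a nonzerodivisor and that $s\geq2$.
Proposition \ref{Pexact}(2), Theorem \ref{Tlift} and Lemma \ref{Lcoef} give
\[
J\subseteq\nu(W_r)=\Kitt(\fa,I)\subseteq J.
\]
Proposition \ref{Pexact}(1) then gives $\depth R/J\geq d-s\geq\dim R/J$. So
$R/J$ is CM of dimension $d-s$.

In the remaining cases we adjoin variables, a device also mentioned in
\cite[Section 2]{HN}. Put
\[
R'=R[[X,Y]],\qquad I'=(\ff,X,Y),\qquad\fa'=(\ba,X,Y).
\]
The ideal $J'=\fa':I'$ is the preimage of $J$ under $R'\to R'/(X,Y)=R$, so it
has height at least $s+2$. We have $H_i(\ff,X,Y;R')\cong H_i(\ff;R)$, and the
difference $d-r$ is unchanged. Hence $I'$ satisfies $\SD$. By the first case,
$J'=\Kitt(\fa',I')$, and $R'/J'=R/J$ is CM of dimension $d-s$.

Setting $X=Y=0$ sends cycles of $K(\ff,X,Y;R')$ to cycles of $K(\ff,0,0;R)$.
It sends a choice of the $\zeta$'s for $(\ba,X,Y)$ to one for $(\ba,0,0)$. By
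Proposition \ref{Pind}, it therefore maps $J'=\Kitt(\fa',I')$ into
$\Kitt(\fa,I)$. Since it maps $J'$ onto $J$, we get
$J\subseteq\Kitt(\fa,I)$.
\end{proof}

The first corollary answers the sliding depth case of
\cite[Question 5.7]{HU} and proves \cite[Conjecture 5.9]{HN}.

\begin{cor}
In a CM local ring, every algebraic residual intersection of an ideal with
sliding depth is CM and equals the disguised residual intersection.
\end{cor}

\begin{proof}
Combine Theorems \ref{Tmain} and \ref{Tdisguised}.
\end{proof}

The equality $J=\Kitt(\fa,I)$ alone needs fewer depth conditions.

\begin{cor}\label{Cpartial}
Let $R$ be a CM local ring of dimension $d$. Let $I=(f_1,\dots,f_r)$ have grade
$g\geq1$, and let $J=\fa:I$ be an $s$-residual intersection with $s\geq2$. If
\[
\depth Z_i\geq d-r+i+1\qquad\text{for }r-s+2\leq i\leq r-g,
\]
then $J=\Kitt(\fa,I)$.
\end{cor}

\begin{proof}
We have $Z_r=0$. For $r-g<i<r$, the complex $0\to K_r\to\dots\to K_{i+1}$
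resolves $Z_i$, so $\depth Z_i\geq d-r+i+1$. Thus the inequality \eqref{EZ}
holds for all $i\geq r-s+2$, and \eqref{Eglobal} holds for $j\geq2$. The proof
of Proposition \ref{Pexact}(2) uses \eqref{Eglobal} only for these $j$. Now
apply Theorem \ref{Tlift}, Lemma \ref{Lcoef} and Proposition \ref{Pbasic}.
\end{proof}

\begin{rmk}
For $s\leq g+1$ the depth hypothesis of Corollary \ref{Cpartial} is empty, in
agreement with the unconditional result of \cite[Section 5]{BH}. For $s=g+2$ it
is a single inequality, which cannot be omitted. An example of Bus\'e and
Bou\c{c}a, reported in \cite[Section 2]{HV}, has $d=r=s=4$, $g=2$ and
$J\neq\Kitt(\fa,I)$. There $\depth Z_2=2$, one less than the corollary
requires.
\end{rmk}

\begin{thebibliography}{HVV}

\bibitem[AN]{AN} M. Artin and M. Nagata, \emph{Residual intersections in
Cohen--Macaulay rings}, J. Math. Kyoto Univ. \textbf{12} (1972), 307--323.

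\bibitem[BH]{BH} V. Bou\c{c}a and S. H. Hassanzadeh, \emph{Residual
intersections are Koszul--Fitting ideals}, Compos. Math. \textbf{155} (2019),
2150--2179; arXiv:1810.05134.

\bibitem[BrH]{BrH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings},
revised edition, Cambridge University Press, 1998.

\bibitem[CNT]{CNT} M. Chardin, J. Na\'eliton and Q. H. Tran,
\emph{Cohen--Macaulayness and canonical module of residual intersections},
Trans. Amer. Math. Soc. \textbf{372} (2019), 1601--1630; arXiv:1701.08087.

\bibitem[Eis]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[EFS]{EFS} D. Eisenbud, G. Fl{\o}ystad and F.-O. Schreyer, \emph{Sheaf
cohomology and free resolutions over exterior algebras}, Trans. Amer. Math.
Soc. \textbf{355} (2003), 4397--4426.

\bibitem[Ha1]{Ha1} S. H. Hassanzadeh, \emph{Cohen--Macaulay residual
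intersections and their Castelnuovo--Mumford regularity}, Trans. Amer. Math.
Soc. \textbf{364} (2012), 6371--6394; arXiv:0905.4901.

\bibitem[Ha2]{Ha2} S. H. Hassanzadeh, \emph{Set-theoretically perfect ideals
and residual intersections}, arXiv:2409.05705.

\bibitem[HN]{HN} S. H. Hassanzadeh and J. Na\'eliton, \emph{Residual
intersections and the annihilator of Koszul homologies}, Algebra Number Theory
\textbf{10} (2016), 737--770; arXiv:1405.4586.

\bibitem[HV]{HV} S. H. Hassanzadeh and K. Vasconcellos, \emph{Deformation of
residual intersections}, arXiv:2405.12170.

\bibitem[HVV]{HVV} J. Herzog, W. V. Vasconcelos and R. Villarreal,
\emph{Ideals with sliding depth}, Nagoya Math. J. \textbf{99} (1985),
159--172.

\bibitem[Hu]{Hu} C. Huneke, \emph{Strongly Cohen--Macaulay schemes and residual
intersections}, Trans. Amer. Math. Soc. \textbf{277} (1983), 739--763.

\bibitem[HU]{HU} C. Huneke and B. Ulrich, \emph{Residual intersections},
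J. Reine Angew. Math. \textbf{390} (1988), 1--20.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et
cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973),
47--119.

\bibitem[Ta]{Ta} Y. Tarasova, \emph{Generators of residual intersections},
arXiv:2111.14009.

\end{thebibliography}

\end{document}
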